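\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.3cm,a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\pO}{\partial\Omega}
\newcommand{\e}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}

\title[Layer potentials at high frequency]{An elementary proof of the sharp norm estimates of layer potentials at high frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{31B10, 35J05}
\keywords{layer potentials, high frequency, quasimodes, restriction estimates, sharpness}

\begin{document}

\begin{abstract}
Han and Tacy proved that the Helmholtz single layer potential at frequency $\lambda$ has $L^2(\pO)\to L^2(\Omega)$ norm $O(\lambda^{-3/4})$ in general and $O(\lambda^{-5/6})$ when $\pO$ is curved, that the double layer potential is uniformly bounded, and that these estimates are sharp. Their upper bounds rest on three microlocal restriction theorems for quasimodes. We give a short proof of all these results that quotes no restriction theorem and uses no pseudodifferential calculus, parametrix or stationary phase. The general case follows from the formula for the free Schr\"odinger kernel. The other two bounds follow from an ordinary differential equation in the normal variable. One test function gives all the lower bounds.
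\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and $\lambda\ge1$, and write $P=-\Delta-\lambda^2$ on $\R^n$. The outgoing resolvent $[-\Delta-(\lambda+i0)^2]^{-1}$ is convolution with
\[
K_\lambda(x)=\frac i4\Big(\frac{\lambda}{2\pi|x|}\Big)^{\frac{n-2}2}H^{(1)}_{\frac{n-2}2}(\lambda|x|).
\]
Let $\Omega\subset\R^n$ be a bounded domain that is piecewise smooth, in the sense that $\pO$ is a finite union of compact subsets of smooth embedded hypersurfaces. With $d\sigma$ the surface measure and $\nu$ the outward normal, the single and double layer potentials are
\[
S_\lambda f(x)=\int_{\pO}K_\lambda(x-y)f(y)\,d\sigma_y,\qquad
D_\lambda f(x)=\int_{\pO}\partial_{\nu_y}K_\lambda(x-y)f(y)\,d\sigma_y,\qquad x\in\Omega.
\]
By Green's formula, they recover a solution of $Pu=0$ in $\Omega$ from its boundary data. We write $\|S_\lambda\|$ and $\|D_\lambda\|$ for their norms from $L^2(\pO)$ to $L^2(\Omega)$.

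\subsection*{Main results}
We call $\pO$ \emph{curved} if each of the hypersurfaces above has definite second fundamental form. A boundary point is \emph{regular} if, near it, $\Omega$ is one side of a smooth hypersurface. If that hypersurface is a hyperplane, $\pO$ has a \emph{flat piece}. We give a new proof of the following two theorems of Han and Tacy \cite{HT}. The constants $C,c>0$ depend only on $\Omega$.

\begin{theorem}[Boundedness and sharpness of single layer potentials]\label{thm:S}\hfill
\begin{enumerate}[(i).]
\item We have $\|S_\lambda\|\le C\lambda^{-3/4}$. If $\pO$ has a flat piece, then $\|S_\lambda\|\ge c\lambda^{-3/4}$ for all large $\lambda$.
\item If $\pO$ is curved, then $\|S_\lambda\|\le C\lambda^{-5/6}$. If some line tangent to $\pO$ at a regular point meets $\Omega$, as happens for an annulus, then $\|S_\lambda\|\ge c\lambda^{-5/6}$ for all large $\lambda$.
\end{enumerate}
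\end{theorem}

\begin{theorem}[Boundedness and sharpness of double layer potentials]\label{thm:D}
We have $\|D_\lambda\|\le C$. If $\pO$ has a regular point, in particular if $\Omega$ is a disc, then $\|D_\lambda\|\ge c$ for all large $\lambda$.
\end{theorem}

The rate of decay of $\|S_\lambda\|$ was asked for by Barnett and Hassell \cite{BH}. Before \cite{HT}, the best bounds were $\lambda^{-1/2}$ and $\lambda^{1/2}$ for the two potentials, due to Spence \cite{Sp}. In \cite{HT} the last two lower bounds are computed for the planar annulus and disc along a sequence of Bessel zeros; the more general statements above cost nothing extra. Galkowski's appendix to \cite{HT} concerns a different pair of operators, acting on $L^2(\pO)$, which we do not treat.

\subsection*{Connection with restriction estimates of quasimodes}
The difficulty in both theorems lies in the following estimates.

\begin{proposition}[Restriction of quasimodes]\label{prop:trace}
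Let $\Gamma\subset\R^n$ be a smooth embedded hypersurface. Each point of $\Gamma$ has a neighbourhood $U\subset\R^n$ such that every $w\in C_c^\infty(U)$ with
\begin{equation}\label{eq:quasi}
\|w\|_{L^2(\R^n)}\le1,\qquad\|Pw\|_{L^2(\R^n)}\le\lambda
\end{equation}
satisfies the following, with $C$ independent of $w$ and $\lambda$:
\begin{enumerate}[(a)]
\item $\|w\|_{L^2(\Gamma)}\le C\lambda^{1/4}$;
\item $\|w\|_{L^2(\Gamma)}\le C\lambda^{1/6}$, provided $\Gamma$ has definite second fundamental form;
\item $\|\partial_\nu w\|_{L^2(\Gamma)}\le C\lambda$.
\end{enumerate}
\end{proposition}

These estimates go back to Tataru \cite{Ta}; for eigenfunctions see also Burq, G\'erard and Tzvetkov \cite{BGT} and Hu \cite{Hu}. Han and Tacy quote them from \cite{T}, \cite{HTacy} and \cite{T14} respectively, where they are proved for general semiclassical operators by means of Fourier integral operators. We prove all three directly, in the Euclidean form needed here.

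\subsection*{Strategy of the proofs and relation to earlier arguments}
As in \cite{Sp,HT}, we pass to the adjoint and use the free resolvent bound. A cutoff of $K_\lambda*g$ is already a quasimode, so the splitting of the kernel near the diagonal in \cite{HT} can be omitted.

For (a) we use a $TT^*$ argument with a dispersive estimate on $\Gamma$, as do \cite{T} and Galkowski and Smith \cite{GS}. The latter work, which allows $C^{1,1}$ surfaces, uses the wave group and estimates it by a decomposition into frequency cubes and the Cotlar--Stein lemma. We use $e^{is\Delta}$ instead. Its kernel is explicit, and its phase on $\Gamma\times\Gamma$ is nondegenerate, so no decomposition is needed.

For (b) the closest argument is that of Tacy \cite{T14}. From it we take the plan of bounding the mass at small normal frequency by a positive commutator, in the manner of Mourre \cite{M}, and then summing over dyadic normal frequencies. In \cite{T14} the dyadic pieces are restricted to $\Gamma$ using a Fourier integral operator and small-scale symbol calculus. Here conservation of flux does this, at the one point where the norm of the piece is largest. The inequality used at that point is a half-plane form of Jack's lemma \cite{J}.

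For (c) we follow the outline of Christianson, Hassell and Toth \cite{CHT}: Rellich's identity reduces the problem to tangential frequencies above $\lambda$. They control these frequencies with a second microlocal calculus. We use the Green's function of $-\partial_t^2+b^2$ on the line and the Cauchy--Schwarz inequality.

The lower bounds are Knapp-type examples, like those used for boundary operators in \cite{CGLL} and in the appendix of \cite{HT}.

\subsection*{Organisation of the paper}
Section \ref{sec:S} reduces the upper bounds to Proposition \ref{prop:trace} and proves (a) and (b). Section \ref{sec:D} proves (c), and Section \ref{sec:sharp} gives the lower bounds. We write $A\lesssim B$ if $A\le CB$ with $C$ independent of $\lambda$, of the functions being estimated, and of the parameters $s,\tau,\mu$ below; $A\approx B$ means that both $A\lesssim B$ and $B\lesssim A$. Unmarked norms and inner products of functions are those of $L^2$, and inner products are linear in the first entry.

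\section{Boundedness of single layer potentials}\label{sec:S}

\subsection{Reduction to quasimodes}\label{sec:red}
We need the classical free resolvent bound (see Agmon \cite{A}), whose proof we include.

\begin{lemma}\label{lem:res}
Let $\mathcal B$ be a fixed ball, $g\in C_c^\infty(\mathcal B)$ and $u=K_\lambda*g$. Then $\lambda\|u\|_{L^2(\mathcal B)}+\|\nabla u\|_{L^2(\mathcal B)}\lesssim\|g\|$.
\end{lemma}

\begin{proof}
Let $h\in C_c^\infty(\mathcal B)$, and let $m(\xi)$ be $\lambda$ or $\xi_j$. In polar coordinates,
\[
(2\pi)^n\ip{m(-i\nabla)u}{h}=\int_0^\infty\frac{\Phi(r)\,dr}{r-\lambda-i0},\qquad
\Phi(r)=r^{n-1}\int_{\mathbb S^{n-1}}\frac{m(r\omega)}{r+\lambda}\,\hat g(r\omega)\overline{\hat h(r\omega)}\,d\omega.
\]
Outside $I=[\lambda-\frac12,\lambda+\frac12]$ the integral is at most $2\|\Phi\|_{L^1}\lesssim\|g\|\|h\|$. Over $I$ it is bounded by a constant times
\[
\|\Phi\|_{C^1(I)}\lesssim\sum_{k\le2}\|\Phi^{(k)}\|_{L^1(I)}\lesssim\|\hat g\|_{H^2}\|\hat h\|_{H^2}\lesssim\|g\|\|h\|,
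\]
where the last step uses the supports of $g$ and $h$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm:S} and \ref{thm:D}, given Proposition \ref{prop:trace}]
Let $g\in C_c^\infty(\Omega)$ and $u=K_\lambda*g$. Then $u$ is smooth, $Pu=g$, and
\begin{equation}\label{eq:dual}
\int_\Omega(S_\lambda f)g\,dx=\int_{\pO}fu\,d\sigma,\qquad
\int_\Omega(D_\lambda f)g\,dx=\int_{\pO}f\,\partial_\nu u\,d\sigma.
\end{equation}
For fixed $\chi\in C_c^\infty(\R^n)$ we have $P(\chi u)=\chi g-2\nabla\chi\cdot\nabla u-(\Delta\chi)u$. By Lemma \ref{lem:res}, the function $w=c\lambda\chi u/\|g\|$ therefore satisfies \eqref{eq:quasi} for a small constant $c$. Cover each compact piece of $\pO$ by finitely many neighbourhoods $U$ from Proposition \ref{prop:trace}, and let $\chi$ run through a subordinate partition of unity. This gives
\[
\|u\|_{L^2(\pO)}\lesssim\lambda^{-3/4}\|g\|,\qquad\|\partial_\nu u\|_{L^2(\pO)}\lesssim\|g\|,
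\]
with $\lambda^{-5/6}$ in place of $\lambda^{-3/4}$ if $\pO$ is curved. Now apply \eqref{eq:dual}.
\end{proof}

\subsection{General hypersurfaces}
After a rigid motion, and for $U$ small, $\Gamma\cap U$ lies in a graph $\{(y,\phi(y)):|y|<1\}$, where $\phi\in C_c^\infty(\R^{n-1})$ and $|\nabla\phi|\le\frac12$. For $g\in C_c^\infty(\{|y|<1\}\times\R)$ put
\[
g_a(y)=g(y,\phi(y)+a),\qquad[g]=\int_\R\|g_a\|_{L^2(\R^{n-1})}\,da.
\]

\begin{lemma}\label{lem:disp}
For $s\ne0$ we have $|\ip{e^{is\Delta}g}{g}|\lesssim|s|^{-1/2}[g]^2$.
\end{lemma}

\begin{proof}
Fix a real $\chi\in C_c^\infty(\R^{n-1})$ equal to $1$ on the unit ball, and consider
\[
T_\tau f(y)=\chi(y)\int e^{i\tau(y\cdot z+\phi(y)\phi(z))}f(z)\,dz.
\]
We claim that $\|T_\tau\|_{L^2\to L^2}\lesssim|\tau|^{-(n-1)/2}$. This is a case of H\"ormander's theorem \cite{H}, and the proof is brief. The kernel of $T_\tau^*T_\tau$ is $\int\chi(y)^2e^{i\tau|z-z'|\Psi(y)}dy$, where $\Psi(y)=\omega\cdot y+\theta\phi(y)$ with $|\omega|=1$ and $|\theta|\le\frac12$ depending on $z,z'$. Since $|\nabla\Psi|\ge\frac34$, integration by parts bounds this kernel by $C(1+|\tau||z-z'|)^{-n}$. Schur's test gives the claim.

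The kernel of $e^{is\Delta}$ is $(4\pi is)^{-n/2}e^{i|x-x'|^2/4s}$. For $x=(y,\phi(y)+a)$ and $x'=(z,\phi(z)+b)$,
\[
|x-x'|^2=-2\big(y\cdot z+\phi(y)\phi(z)\big)+\alpha_{a,b}(y)+\beta_{a,b}(z)
\]
with real $\alpha_{a,b},\beta_{a,b}$. These last two terms only multiply $g_a$ and $g_b$ by functions of modulus one. Hence
\[
|\ip{e^{is\Delta}g}{g}|\lesssim|s|^{-n/2}\,\|T_{-1/(2s)}\|\iint\|g_a\|\|g_b\|\,da\,db\lesssim|s|^{-1/2}[g]^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:trace}(a)]
From $(p^2+\lambda^2)^{-1}=\frac1{2\lambda}\int e^{-\lambda|s|}e^{-isp}ds$ and Lemma \ref{lem:disp},
\[
\|(P+i\lambda)^{-1}g\|^2=\frac1{2\lambda}\int_\R e^{-\lambda|s|}e^{is\lambda^2}\ip{e^{is\Delta}g}{g}\,ds\lesssim\lambda^{-3/2}[g]^2.
\]
Thus \eqref{eq:quasi} gives
\[
|\ip wg|\le\|(P-i\lambda)w\|\,\|(P+i\lambda)^{-1}g\|\lesssim\lambda^{1/4}[g].
\]
Take $g=f(y)\rho_\e(x_n-\phi(y))$, where $f\in C_c^\infty(\{|y|<1\})$ and $\rho_\e\ge0$ is an approximate identity. Then $[g]=\|f\|$, and letting $\e\to0$ yields $|\int w(y,\phi(y))\overline{f(y)}\,dy|\lesssim\lambda^{1/4}\|f\|$. This is (a).
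\end{proof}

\subsection{The equation in normal coordinates}\label{sec:normal}
Let $X(y)$ parametrise $\Gamma$ near the given point $X(0)$, and use the coordinates $(t,y)\mapsto X(y)+t\nu(y)$. The Euclidean metric becomes $dt^2+\sum g_{ij}(t,y)dy_idy_j$. With $G=(g_{ij})^{-1}$, the Laplacian equals $\partial_t^2+\dv_yG\nabla_y$ plus a first order operator. At $t=0$ we have $\partial_tg_{ij}=-2\mathrm{II}_{ij}$, where $\mathrm{II}_{ij}=\nu\cdot\partial_i\partial_jX$ is the second fundamental form, and so
\begin{equation}\label{eq:II}
\partial_tG=2\,G\,\mathrm{II}\,G\qquad\text{at }t=0.
\end{equation}
Taking $U$ small and altering $G$ outside $U$, we may assume that $G$ is a smooth positive definite matrix on $\R\times\T^{n-1}$, equal to $I$ outside a compact set.

Let $v(t,y)$ be $w$ in these coordinates, viewed as a function of $t$ with values in $L^2(\T^{n-1})$. We write $\|\cdot\|_y$ and $\ip\cdot\cdot_y$ for the norm and inner product of that space, while unmarked ones refer to $L^2(dt\,dy)$. By \eqref{eq:quasi}, $\|\Delta w\|\le2\lambda^2$, so Plancherel's theorem gives $\|\partial^\alpha w\|\lesssim\lambda^{|\alpha|}$ for $|\alpha|\le2$. The first order terms can therefore be moved to the right side of the equation. We obtain
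\begin{gather}
Qv:=-v''+A(t)v=F,\qquad A(t)=-\dv_yG(t,y)\nabla_y-\lambda^2,\label{eq:ode}\\
\|F\|\lesssim\lambda,\qquad\|\partial^\alpha v\|\lesssim\lambda^{|\alpha|}\quad(|\alpha|\le2).\label{eq:size}
\end{gather}
Parts (b) and (c) ask for $\|v(0)\|_y\lesssim\lambda^{1/6}$ and $\|v'(0)\|_y\lesssim\lambda$.

\subsection{Curved hypersurfaces}
Suppose that $\mathrm{II}$ is definite, and choose the sign of $\nu$ to make it positive. By \eqref{eq:II}, after shrinking $U$ there is a smooth symmetric matrix $B(t,y)$, equal to $I$ outside a compact set, with
\begin{equation}\label{eq:B}
B\ge cI\ \text{ everywhere},\qquad B=\partial_tG\ \text{ on }U.
\end{equation}

For $\beta\in C^\infty(\R)$ with $\beta'$ compactly supported, and for $\mu\ge1$, let $\beta_\mu=\beta(-i\partial_t/\mu)$ be the Fourier multiplier in $t$ alone. If $M$ is $G$ or $B$, then in operator norm on $L^2$,
\begin{equation}\label{eq:comm}
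[M,\beta_\mu]=i\mu^{-1}(\partial_tM)(\beta')_\mu+O(\mu^{-2})=O(\mu^{-1}).
\end{equation}
To see this, write $M-I=\int e^{i\sigma t}m(\sigma,y)\,d\sigma$ with $\sup_y|m(\sigma,y)|$ rapidly decreasing. The commutator $[e^{i\sigma t},\beta_\mu]$ is $e^{i\sigma t}$ times the multiplier with symbol
\[
\beta(\tau/\mu)-\beta((\tau+\sigma)/\mu)=-\sigma\mu^{-1}\beta'(\tau/\mu)+O(\sigma^2\mu^{-2}),
\]
and integrating against $m$ gives \eqref{eq:comm}.

The next lemma is the only place where curvature is used.

\begin{lemma}\label{lem:mourre}
Fix $\psi\in C_c^\infty(\R)$. For $\mu\ge\lambda^{2/3}$, the function $z=\psi_\mu v$ satisfies
\[
\|\nabla_yz\|^2\lesssim\lambda\mu,\qquad\int_\R|\ip{Qz(t)}{z(t)}_y|\,dt\lesssim\lambda.
\]
\end{lemma}

\begin{proof}
Take a real $\kappa\in C_c^\infty(\R)$ equal to $1$ on the support of $\psi$, and let $\beta$ be a real primitive of $\kappa^2$. Put $V=\nabla_yv$, so that $\|V\|\lesssim\lambda$. Since $[Q,\beta_\mu]=-\dv_y[G,\beta_\mu]\nabla_y$ and $Q$ is symmetric,
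\[
\ip{[G,\beta_\mu]V}{V}=\ip{\beta_\mu v}{F}-\ip F{\beta_\mu v}=O(\lambda).
\]
By \eqref{eq:comm}, this gives $\ip{(\partial_tG)\kappa_\mu^2V}{V}=O(\lambda\mu+\lambda^2/\mu)=O(\lambda\mu)$. As $V$ is supported in $U$, we may replace $\partial_tG$ here by $B$. Commuting one factor $\kappa_\mu$ past $B$ costs another $O(\lambda^2/\mu)$. Hence, by \eqref{eq:B},
\[
c\|\kappa_\mu V\|^2\le\ip{B\kappa_\mu V}{\kappa_\mu V}\lesssim\lambda\mu.
\]
It follows that $\psi_\mu V=\nabla_yz$ and $(\psi')_\mu V$ both have norm $O((\lambda\mu)^{1/2})$. This proves the first bound and, by \eqref{eq:comm} again,
\[
\|[G,\psi_\mu]V\|\lesssim\mu^{-1}(\lambda\mu)^{1/2}+\mu^{-2}\lambda\lesssim(\lambda/\mu)^{1/2}.
\]
Finally, $Qz=\psi_\mu F-\dv_y[G,\psi_\mu]V$. Integrating by parts in $y$, we get
\[
\int|\ip{Qz}{z}_y|\,dt\le\|\psi_\mu F\|\|z\|+\|[G,\psi_\mu]V\|\|\nabla_yz\|\lesssim\lambda.\qedhere
\]
\end{proof}

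\begin{lemma}\label{lem:max}
Let $z$ be a Schwartz function of $t\in\R$ with values in $L^2(\T^{n-1})$, whose Fourier transform has compact support in $[\mu,\infty)$ or in $(-\infty,-\mu]$. Then
\[
\mu\sup_t\|z(t)\|_y^2\le\sup_t|\Im\ip{z'(t)}{z(t)}_y|.
\]
\end{lemma}

\begin{proof}
By reflection and translation in $t$, assume that the support lies in $[\mu,\infty)$ and that $\|z(t)\|_y$ is largest at $t=0$. The function $\zeta(t)=e^{-i\mu t}\ip{z(t)}{z(0)}_y$ has compactly supported Fourier transform in $[0,\infty)$, so it is entire and bounded in the upper half-plane. By the maximum principle, $|\zeta(i\eta)|\le\sup_\R|\zeta|=\zeta(0)$ for $\eta\ge0$. Therefore
\[
0\ge\frac d{d\eta}\Re\zeta(i\eta)\Big|_{\eta=0}=\mu\|z(0)\|_y^2-\Im\ip{z'(0)}{z(0)}_y.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:trace}(b)]
Take $\psi^0\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$. Write $\psi^0(\tau)-\psi^0(2\tau)=\psi^+(\tau)+\psi^-(\tau)$, with $\psi^\pm$ supported in $\pm[\frac12,2]$. With $\mu_j=2^j\lambda^{2/3}$,
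\[
v=\psi^0_{\mu_0}v+\sum_{j\ge1}\big(\psi^+_{\mu_j}v+\psi^-_{\mu_j}v\big),
\]
and the series converges in $L^2(\T^{n-1})$ for each $t$.

Let $z=\psi^\pm_{\mu_j}v$. Since $A(t)$ is symmetric, the flux satisfies
\[
\frac d{dt}\Im\ip{z'}{z}_y=-\Im\ip{Qz}{z}_y.
\]
By Lemma \ref{lem:mourre} the flux is $O(\lambda)$ for every $t$. Lemma \ref{lem:max} then gives $\|z(0)\|_y^2\lesssim\lambda/\mu_j=2^{-j}\lambda^{1/3}$.

Now let $z=\psi^0_{\mu_0}v$, so that $\|z'\|\le2\mu_0\|z\|\lesssim\mu_0$. By Lemma \ref{lem:mourre},
\[
\lambda^2\|z\|^2=\|z'\|^2+\ip{G\nabla_yz}{\nabla_yz}-\ip{Qz}{z}\lesssim\mu_0^2+\lambda\mu_0+\lambda\lesssim\lambda\mu_0.
\]
Hence $\|z(0)\|_y^2\le2\|z\|\|z'\|\le4\mu_0\|z\|^2\lesssim\mu_0^2/\lambda=\lambda^{1/3}$. Summing the pieces gives $\|v(0)\|_y\lesssim\lambda^{1/6}$.
\end{proof}

\section{Boundedness of double layer potentials}\label{sec:D}

By Section \ref{sec:red}, only (c) remains. We use \eqref{eq:ode} and \eqref{eq:size}, with no assumption on curvature.

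\begin{proof}[Proof of Proposition \ref{prop:trace}(c)]
Rellich's identity reads
\[
\frac d{dt}\Big(\|v'\|_y^2-\ip{A(t)v}{v}_y\Big)=-2\Re\ip F{v'}_y-\ip{(\partial_tG)\nabla_yv}{\nabla_yv}_y.
\]
Integrating over $t<0$ and using \eqref{eq:size}, we find
\begin{equation}\label{eq:rellich}
\|v'(0)\|_y^2\le\ip{A(0)v(0)}{v(0)}_y+C\lambda^2.
\end{equation}
To bound the right side, freeze the coefficients at $t=0$. With $\mu=\lambda^{2/3}$,
\[
-v''+(A(0)+\mu^2)v=f+tg,\qquad f=F+\mu^2v,\quad g=t^{-1}(A(0)-A(t))v.
\]
Here $t^{-1}(A(0)-A(t))$ is a second order operator in $y$ with bounded coefficients independent of $\lambda$. So \eqref{eq:size} gives $\|f\|\lesssim\lambda^{4/3}$ and $\|g\|\lesssim\lambda^2$.

Expand in an orthonormal basis of eigenfunctions of the elliptic operator $A(0)$ on $\T^{n-1}$. Denote the eigenvalues by $a_k$ and the coefficients by $v_k(t),f_k(t),g_k(t)$. If $a_k>0$, put $b=(a_k+\mu^2)^{1/2}\ge\mu$. Then $-v_k''+b^2v_k=f_k+tg_k$ and $v_k$ has compact support, so
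\[
2b\,v_k(0)=\int_\R e^{-b|t|}\big(f_k(t)+tg_k(t)\big)\,dt.
\]
By the Cauchy--Schwarz inequality,
\[
a_k|v_k(0)|^2\le b^2|v_k(0)|^2\le\mu^{-1}\|f_k\|_{L^2(\R)}^2+\mu^{-3}\|g_k\|_{L^2(\R)}^2.
\]
If $a_k\le0$, the left side is nonpositive and the same bound holds. Summing over $k$,
\[
\ip{A(0)v(0)}{v(0)}_y\le\mu^{-1}\|f\|^2+\mu^{-3}\|g\|^2\lesssim\lambda^2.
\]
Together with \eqref{eq:rellich}, this proves (c).
\end{proof}

\section{Sharp examples and a further remark}\label{sec:sharp}

We use the large argument asymptotics of the Hankel function and its derivative \cite[\S10.17]{DLMF}. For $x$ in a compact subset of $\R^n\setminus\{0\}$, and with a constant $c_n\ne0$, they give
\begin{equation}\label{eq:hankel}
K_\lambda(x)=c_n\lambda^{\frac{n-3}2}|x|^{-\frac{n-1}2}e^{i\lambda|x|}\big(1+O(\lambda^{-1})\big),\qquad
\nabla K_\lambda(x)=i\lambda K_\lambda(x)\Big(\frac x{|x|}+O(\lambda^{-1})\Big).
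\end{equation}
Place a regular boundary point at the origin, write $x=(x_1,x')$, and fix $0<a<b$. Each example consists of sets
\[
E\subset\pO\cap\{|y|\le a/2\},\qquad T\subset\Omega\cap\{a<x_1<b\},
\]
and the test function $f=e^{i\lambda y_1}\mathbf 1_E$. We write $|E|$ for surface measure and $|T|$ for volume.

For $x_1>a$ and $|y|\le a/2$, the function $|x-y|+y_1$ has $y_1$-derivative $O(|x'-y'|^2)$ and $y_j$-derivative $O(|x_j-y_j|)$ for $j\ge2$. Integrating along the segment from $0$ to $y$,
\begin{equation}\label{eq:phase}
\big|\,|x-y|+y_1-|x|\,\big|\lesssim|y_1|(|x'|+|y'|)^2+\sum_{j\ge2}|y_j|(|x_j|+|y_j|).
\end{equation}
Suppose the right side is $O(\e/\lambda)$ on $T\times E$, where $\e$ is a small fixed constant. By \eqref{eq:hankel}, for $x\in T$ and large $\lambda$ the argument of $K_\lambda(x-y)f(y)$ then varies by less than $1$ as $y$ runs over $E$. So $|S_\lambda f|\gtrsim\lambda^{(n-3)/2}|E|$ on $T$, and
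\begin{equation}\label{eq:lower}
\|S_\lambda\|\gtrsim\lambda^{\frac{n-3}2}\big(|E|\,|T|\big)^{1/2}.
\end{equation}

\subsection{Sharpness of Theorem \ref{thm:S}: Single layer potentials}
Take the $x_n$-axis normal to $\pO$ at the origin, and write $x=(x_1,x'',x_n)$.
\begin{itemize}
\item In case (i), arrange that $\Omega=\{x_n>0\}$ near the origin. Take $a<b$ small and set $\ell=1$.
\item In case (ii), take the $x_1$-axis along the given tangent line, with $\{se_1:a\le s\le b\}\subset\Omega$, and set $\ell=\lambda^{-1/3}$. In an annulus, any line tangent to the inner sphere will do.
\end{itemize}
Put $\theta=(\lambda\ell)^{-1/2}$. Let $E$ be the part of $\pO$ near the origin where $|y_1|<\e\ell$ and $|y''|<\e\lambda^{-1/2}$, and let
\[
T=\{a<x_1<b,\ |x''|<\lambda^{-1/2},\ 0<x_n<\theta\}.
\]
Then $T\subset\Omega$ for large $\lambda$. On $E$ we have $y_n=0$ in case (i) and $y_n=O(\e^2\lambda^{-2/3})$ in case (ii). In both cases the right side of \eqref{eq:phase} is
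\[
O\big(\e\ell\theta^2+\e\lambda^{-1}+|y_n|\theta\big)=O(\e/\lambda).
\]
Since $|E|\approx\ell\lambda^{-(n-2)/2}$ and $|T|\approx\theta\lambda^{-(n-2)/2}$, estimate \eqref{eq:lower} gives $\|S_\lambda\|\gtrsim\lambda^{-3/4}\ell^{1/4}$. This is $\lambda^{-3/4}$ in case (i) and $\lambda^{-5/6}$ in case (ii). \qed

\subsection{Sharpness of Theorem \ref{thm:D}: Double layer potentials}
Take the $x_1$-axis along the inward normal at the origin, and $a<b$ small. Let $E$ be the part of $\pO$ near the origin where $|y'|<\e\lambda^{-1/2}$, and let $T=\{a<x_1<b,\ |x'|<\lambda^{-1/2}\}$. On $E$ we have $y_1=O(\e^2/\lambda)$, so the right side of \eqref{eq:phase} is again $O(\e/\lambda)$. As $\lambda\to\infty$, both $-\nu_y$ and $(x-y)/|x-y|$ tend to $e_1$ uniformly on $T\times E$. Thus \eqref{eq:hankel} gives
\[
\partial_{\nu_y}K_\lambda(x-y)=i\lambda K_\lambda(x-y)(1+o(1)),
\]
and the argument for \eqref{eq:lower} applies to $D_\lambda$ with an extra factor $\lambda$. Since $|E|\approx|T|\approx\lambda^{-(n-1)/2}$, we conclude that $\|D_\lambda\|\gtrsim1$. \qed

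\subsection{Further remark: Low frequencies}
The upper bounds also hold for $0<\lambda<1$. In that range $\lambda^{1/2}|K_\lambda(x)|+|\nabla K_\lambda(x)|\lesssim|x|^{1-n}$ on bounded sets. The kernel $|x-y|^{1-n}$ is the geometric mean of $|x-y|^{3/2-n}$, which is uniformly integrable in $y\in\pO$, and $|x-y|^{1/2-n}$, which is uniformly integrable in $x\in\Omega$. The Cauchy--Schwarz inequality then gives $\|S_\lambda\|\lesssim\lambda^{-1/2}$ and $\|D_\lambda\|\lesssim1$.

\end{document}
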